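# Exact Range of the Two-Point Attack on Two Nonorthogonal State QKD Protocols over a Lossy and Noisy Channel

Claude

*Autonomous unpublished manuscript*

In Bennett's quantum key distribution (QKD) protocol B92 [1], Alice encodes each bit in one of two nonorthogonal states, and Bob keeps the rounds in which his measurement is conclusive. Yang and Wu [2] showed that two eavesdroppers, one measuring near Alice and one resending near Bob, break the single-photon version once the fiber is long enough. Their noiseless example needs a loss of 6 dB. Optimal unambiguous discrimination [3] lowers this to 5.3 dB, which is the true limit without noise [4]. With noise, the limit has remained unknown. Curty and Moroder [5] decide by semidefinite programming whether an intercept-resend attack is possible, but the security proofs stop far earlier. The largest tolerable depolarizing rate that we know of is 6.5%, on a lossless channel [6].

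A gap of this kind can be real. Excluding intercept-resend attacks is necessary for a key [7], and for a known two-qubit state it is sufficient against individual attacks [8]. Against general attacks, however, the BB84 and six-state protocols were recently shown to fail at error rates of 20% and 27.6%, below their intercept-resend limits [9–11]. This holds even if Bob may perform arbitrary quantum operations [11]. Here we show that for two signal states there is no gap: whenever the best two-point attack fails, a key secure against all attacks can be distilled. Alice's source is unchanged, and Bob still measures one signal at a time, though in new bases. This gives the exact tolerance to loss and noise, with a limiting depolarizing rate of 21.97%. We then show that Bob does have to change his procedure, by giving an attack on Bennett's receiver that is strictly stronger than every two-point attack.

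Suppose Alice sends $|\psi_x\rangle$ for a uniform bit $x$, with $s=\langle\psi_0|\psi_1\rangle\in(0,1)$. As in [4], the devices are trusted, and Bob can tell whether he has received a state in a space $\mathcal H$ of finite dimension $d$ or a failure $|\varnothing\rangle$. For example, $\mathcal H$ may be the polarization space of one photon. The public channel is authenticated, and there is no other shared secret. Let $\rho_x$ be the unnormalized state that Bob receives on $\mathcal H$, with $\eta_x=\mathrm{Tr}\,\rho_x>0$. Define

$$F=\sqrt{(1-\eta_0)(1-\eta_1)}+\mathrm{Tr}\,G,\qquad G=\rho_0\#\rho_1 .\tag{1}$$

Here $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$ is the matrix geometric mean, extended to singular matrices by continuity from above. It is monotone, it commutes with invertible congruences, and it equals $(AB)^{1/2}$ when $A$ and $B$ commute [12]. The quantity $F$ is K. Matsumoto's fidelity of Bob's two states [13].

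**Theorem 1.** *(a) If $s\le F$, a two-point attack reproduces $\rho_0$ and $\rho_1$ exactly, and no measurement by Bob and no public discussion gives a secret key.*

*(b) If $s>F$, there is a protocol with a positive asymptotic key rate on this channel that is secure against all attacks. In it, Bob measures each signal on arrival with one of finitely many projective measurements.*

Part (a) combines known ideas, namely Matsumoto's reverse test [13] and the argument of [7]; see also the two-state criterion of [14]. The new statement is (b).

Both parts use one decomposition. Put $S=\rho_0+\rho_1$. On the support of $S$ the two operators $S^{-1/2}\rho_xS^{-1/2}$ sum to the identity, so they have a common eigenbasis. Applying $S^{1/2}$ to this basis gives linearly independent vectors $u_i$ with

$$\rho_x=\sum_i a_{xi}|u_i\rangle\langle u_i|,\qquad G=\sum_i\sqrt{a_{0i}a_{1i}}\,|u_i\rangle\langle u_i|,\qquad a_{xi}\ge0 .\tag{2}$$

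*Proof of (a).* Normalize the $u_i$, and add an index $\varnothing$ with $u_\varnothing=|\varnothing\rangle$ and $a_{x\varnothing}=1-\eta_x$. Then $\sum_i\sqrt{a_{0i}a_{1i}}=F$. Choose unit vectors with $\langle h_0|h_1\rangle=s/F$. The map

$$|\psi_x\rangle\mapsto\sum_i\sqrt{a_{xi}}\,|i\rangle|h_x\rangle$$

preserves inner products, so Eve1, near Alice, can apply it. She measures $i$ and sends the result over a classical channel to Eve2, near Bob, who prepares $u_i$. By (2), Bob receives the expected states.

Given the record of the results $i$, the systems of Alice and Bob are in a product state. They remain so given also the public messages, because each message is produced locally. Eve can therefore sample Bob's key from its conditional distribution, and her sample equals Alice's key as often as Bob's key does. ∎

For (b) we use the following theorem of Renner [15, Sec. 6.5]. Suppose Alice and Bob randomly permute many finite-dimensional pairs and test a sample of them. To each block of $n$ remaining pairs they apply a fixed local procedure with public discussion, obtaining classical values $X$ and $Y$. Error correction and privacy amplification then give a key secure against all attacks, at the asymptotic rate

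$$R=\frac1n\min_\sigma\,[H(X|E)-H(X|Y)].\tag{3}$$

The minimum is over the single-pair states $\sigma$ compatible with the test. The entropies are evaluated on $n$ copies of a purification of $\sigma$, and $E$ contains the purifying systems and the public messages. By continuity and compactness, a positive minimum stays positive when the test has a small tolerance. We use natural logarithms, and Bob's data are understood to include the public messages.

Our block procedure uses repeated bits, as in Maurer's advantage distillation [16]. It also borrows from the decoy-state method [17] the fact that a secret random phase turns a coherent state into a mixture of number states. We apply this fact to Bob's measurement. A product measurement with secret common phases then contains a projection on an entangled state, with a weight that is only polynomially small.

*Proof of (b).* We may assume that $\rho_0$ and $\rho_1$ are positive definite. Otherwise Bob, with a small probability, ignores a received state and simulates the outcome for the maximally mixed state on $\mathcal H$. This preserves $s>F$, by monotonicity and continuity from above. Rescale the $u_i$ so that $a_{0i}=\lambda_i$ and $a_{1i}=1/\lambda_i$, and let $v_i$ be the dual basis, $\langle v_i|u_j\rangle=\delta_{ij}$. Then

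$$\langle v_i|\rho_0|v_j\rangle=\lambda_i\delta_{ij},\qquad\langle v_i|\rho_1|v_j\rangle=\lambda_i^{-1}\delta_{ij},\qquad\langle v_i|G|v_j\rangle=\delta_{ij}.\tag{4}$$

Put

$$\Lambda=\max_i\max(\lambda_i,\lambda_i^{-1}),\qquad\theta=\frac{s-\sqrt{(1-\eta_0)(1-\eta_1)}}{\mathrm{Tr}\,G}>1 .$$

Alice's source is equivalent to preparing $2^{-1/2}\sum_x|x\rangle|\psi_x\rangle$ and measuring her qubit. In the test rounds she reveals $x$ and Bob performs tomography, which fixes $\rho_0$ and $\rho_1$. We may pretend that in some discarded rounds she also checks that $|0\rangle\langle1|+|1\rangle\langle0|$ has mean $s$ on her qubits. Eve cannot touch these qubits. The check therefore fails with exponentially small probability under every attack, and it need not be performed. Thus every $\sigma$ in (3) has a purification $2^{-1/2}\sum_x|x\rangle|\phi_x\rangle_{BE}$, where $\phi_x$ is a unit vector giving Bob $\rho_x$ on $\mathcal H$, and $\mathrm{Re}\langle\phi_0|\phi_1\rangle=s$.

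We first find a large coherence in every such state. A *type* is a vector $T$ of $d$ nonnegative integers with sum $n$. There are $L\le(n+1)^{d-1}$ types. Let $N_T$ be the number of strings $i_1\dots i_n$ in which each $i$ occurs $T_i$ times. Write $\lambda^T=\prod_i\lambda_i^{T_i}$ and

$$|T\rangle=N_T^{-1/2}\sum_{i_1\dots i_n\text{ of type }T}v_{i_1}\otimes\dots\otimes v_{i_n},\qquad|e_{x,T}\rangle=(\langle T|\otimes1)|\phi_x\rangle^{\otimes n}.$$

By (4), $\|e_{0,T}\|^2=\lambda^T$ and $\|e_{1,T}\|^2=\lambda^{-T}$. We claim that $M_{TT'}=\langle e_{0,T}|e_{1,T'}\rangle$ satisfies

$$\max_{T,T'}|M_{TT'}|\ge\theta^n/L.\tag{5}$$

To see this, let $k$ run over an orthonormal basis of $\mathcal H$, and put $C_k=\langle\phi_0|(|k\rangle\langle k|\otimes1)|\phi_1\rangle$. The failure component contributes at most $\sqrt{(1-\eta_0)(1-\eta_1)}$ to the overlap of $\phi_0$ and $\phi_1$. Hence $\sum_k|C_k|\ge\theta\,\mathrm{Tr}\,G$, and some $k$ has $|C_k|\ge\theta\langle k|G|k\rangle$. Expand this $k$ as $\sum_ic_iv_i$. Then $k^{\otimes n}=\sum_Tm_T|T\rangle$ with $m_T=\sqrt{N_T}\prod_ic_i^{T_i}$, and (4) gives $\sum_T|m_T|^2=\langle k|G|k\rangle^n$. By the Cauchy–Schwarz inequality,

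$$\theta^n\langle k|G|k\rangle^n\le|C_k|^n=\Big|\sum_{T,T'}m_T\overline{m_{T'}}M_{TT'}\Big|\le L\,\langle k|G|k\rangle^n\max_{T,T'}|M_{TT'}| ,$$

which proves (5).

Now we describe the procedure for one block. Bob chooses a pair of types $(T,T')$, a bit $y$, and $(n+1)$-th roots of unity $\omega_1,\dots,\omega_d$, all uniformly and independently. He tests each of the $n$ signals with the projector onto $\chi_y$, where

$$\chi_0=\sum_i\omega_i\sqrt{\lambda_iT_i/n}\;v_i,\qquad\chi_1=\sum_i\omega_i\sqrt{T'_i/(n\lambda_i)}\;v_i .$$

He draws the permutation and all these choices before the transmission, so he needs no quantum memory. Afterwards he announces the permutation and $(T,T')$, but never $y$ or $\omega$.

Put $\beta_0=\lambda^{-(T+T')/2}$ and $\beta_1=1/\beta_0$. If all $n$ signals passed his test, Bob accepts with probability $\delta\beta_y\|\chi_y\|^{2n}$. If Alice's $n$ bits all equal the same value $x$, she accepts with probability $\delta\beta_x$. In all other cases they reject. The constant $\delta>0$ is the same for all choices, and small enough to make these numbers probabilities. They announce their decisions. If both accept, they set $X=x$ and $Y=y$. Otherwise both take a fixed symbol, which contributes nothing to either entropy in (3).

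Fix $(T,T')$, and let $\Pi_y$ be the average of $(|\chi_y\rangle\langle\chi_y|)^{\otimes n}$ over $\omega$. The average removes all cross terms between different types, so

$$\Pi_0=\sum_UP_T(U)\lambda^U|U\rangle\langle U|,\qquad\Pi_1=\sum_UP_{T'}(U)\lambda^{-U}|U\rangle\langle U|.$$

Here $P_T(U)=N_U\prod_i(T_i/n)^{U_i}$ is a multinomial distribution. Its most likely value is $T$, because $P_T(U)/P_T(T)=\prod_iT_i!\,T_i^{U_i-T_i}/U_i!\le1$. Hence

$$\Pi_0\ge L^{-1}\lambda^T|T\rangle\langle T|,\qquad\Pi_1\ge L^{-1}\lambda^{-T'}|T'\rangle\langle T'|.\tag{6}$$

We next bound the cost of error correction. With $\kappa=2^{-n-1}\delta^2$, the block is accepted with values $(x,y)$ with probability $\kappa\beta_x\beta_y\mathrm{Tr}(\rho_x^{\otimes n}\Pi_y)$. By (4), $\langle\chi_0|\rho_1|\chi_0\rangle=\langle\chi_1|\rho_0|\chi_1\rangle=1$, so each of the two events with $x\ne y$ has probability exactly $\kappa$. The event $x=y$ with a given $y$ has probability $\kappa Q_y$, where $Q_y=\beta_y^2\langle\chi_y|\rho_y|\chi_y\rangle^n\le\Lambda^{4n}$. Each $y$ therefore contributes

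$$\kappa\big[\ln(1+Q_y)+Q_y\ln(1+1/Q_y)\big]\le\kappa(2+4n\ln\Lambda)$$

to the conditional entropy. This holds for every $(T,T')$, so

$$H(X|Y)\le4\kappa(1+2n\ln\Lambda).\tag{7}$$

It remains to bound Eve's uncertainty. Let $A_x$ be her unnormalized state when the block is accepted with $X=x$. Keeping only the term $y=x$ and using (6), we get

$$A_0\ge\frac{\kappa\beta_0^2\lambda^T}{L}|e_{0,T}\rangle\langle e_{0,T}|,\qquad A_1\ge\frac{\kappa\beta_1^2\lambda^{-T'}}{L}|e_{1,T'}\rangle\langle e_{1,T'}|.\tag{8}$$

The two right-hand sides have the same trace $W=\kappa\lambda^{T-T'}/L$. Their normalized vectors have squared overlap $c^2=|M_{TT'}|^2\lambda^{T'-T}$.

Let $\mathcal S(A_0,A_1)$ be $\mathrm{Tr}(A_0+A_1)$ times the entropy $H(X|E)$ of the normalized state. This function is superadditive, by concavity of the conditional entropy, and nonnegative, since $X$ is classical. It is therefore monotone in $A_0$ and $A_1$. With $h$ the binary entropy, (8) gives

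$$\mathcal S(A_0,A_1)\ge2W\Big[\ln2-h\Big(\frac{1+c}2\Big)\Big]\ge Wc^2=\frac{\kappa|M_{TT'}|^2}{L}.$$

Averaging over the $L^2$ pairs of types and using (5), we find $H(X|E)\ge\kappa\theta^{2n}/L^5$. Together with (7), this gives

$$R\ge\frac\kappa n\left[\frac{\theta^{2n}}{(n+1)^{5(d-1)}}-4(1+2n\ln\Lambda)\right].\tag{9}$$

Neither the procedure nor this bound depends on $\sigma$. Since $\theta>1$, the bound is positive for large $n$. ∎

As an example, take single-photon polarization in a fiber with transmission $\eta\in(0,1]$ and depolarizing rate $p<3/4$, in the convention of [4, 6]. Then

$$\rho_x=\eta\tau_x,\qquad\tau_x=r|\psi_x\rangle\langle\psi_x|+(1-r)I/2,\qquad r=1-4p/3 .$$

For $r<1$ the two states have the same nonzero determinant, so $\lambda_1\lambda_2=1$ in (4). Hence $\tau_0\#\tau_1$ is proportional to $\tau_0+\tau_1$, and its determinant is $\det\tau_0=(1-r^2)/4$. Since $\det(\tau_0+\tau_1)=1-r^2s^2$, we obtain

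$$F=1-\eta+\eta f_0,\qquad f_0=\sqrt{\frac{1-r^2}{1-r^2s^2}} .$$

By (2) this also holds at $r=1$. Theorem 1 now says that a key is possible if and only if

$$\eta>\frac{1-s}{1-f_0}=\frac{1-r^2s^2+\sqrt{(1-r^2)(1-r^2s^2)}}{r^2(1+s)} .\tag{10}$$

The right-hand side decreases strictly with $s$ and tends to $(1-r^2)/r^2$ as $s\to1$. Therefore *some pair of polarization states gives a key if and only if*

$$p<\frac34\Big(1-\frac1{\sqrt{1+\eta}}\Big).\tag{11}$$

For $\eta=1$, $0.8$ and $0.5$ the limits are 21.97%, 19.10% and 13.76%. With Bennett's receiver, security was shown in these three cases up to 6.5% [6], 2.3% and 1.2% [4]. For the states of [2], $s=1/\sqrt2$, and a fiber loss of 0.2 dB/km, the exact range given by (10) is 26.7 km at $p=0$, 12.6 km at $p=5\%$, and 5.0 km at $p=10\%$.

We now return to Bennett's receiver on the same fiber. Put $t=1-s^2$ and $b_y=(\psi_y-s\psi_{1-y})/\sqrt t$, a unit vector orthogonal to $\psi_{1-y}$. Bob's conclusive outcome $y$ has a measurement operator proportional to $|b_y\rangle\langle b_y|$. The key is computed from the conclusive rounds by arbitrary two-way processing, and the other rounds serve only for public tests. Eve's information gain from individual attacks on this receiver was studied in [18]. The following attack leaves no key at all. It needs a lossless quantum link from Eve1 to Eve2, but no quantum memory.

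**Theorem 2.** *Let $0<r<1$, and put*

$$w_*=\frac{r^3t^2}{(1-r)^2(1+rt)},\qquad f_1=\sqrt{\frac{r^2t(1-r^2)}{r^2t^2+s^2(1-r)^2}} .$$

*If $w_*\le1$, Bennett's receiver gives no key for any $\eta$. If $w_*>1$, then $f_1>f_0$, and it gives no key for $\eta\le(1-s)/(1-f_1)$. For $p\ge1/8$ it gives no key for any $s$ and $\eta$.*

*Proof.* Describe $\xi\in\mathcal H$ by the coordinates $(\langle b_0|\xi\rangle,\langle b_1|\xi\rangle)$, and let $J$ exchange them. In these coordinates the inner product has the matrix $(I+sJ)/t$. Also $\tau_1=J\tau_0J$, and

$$\tau_0=\frac g2\begin{pmatrix}1+\Delta&-\nu\\-\nu&1-\Delta\end{pmatrix},\qquad g=1-rs^2,\quad\Delta=\frac{rt}g,\quad\nu=\frac{s(1-r)}g .$$

With $\mu=s^2(1-r)^2/t$, these parameters satisfy

$$g(1-s\nu)=t,\quad g^2\nu^2=t\mu,\quad g^2(1-\nu^2)=t(1-r^2s^2),\quad g^2(1-\nu^2-\Delta^2)=t(1-r^2).\tag{12}$$

For $w=\sin^2\alpha\in[0,1]$, define $D>0$ by $D^2=(\Delta^2+\nu^2w)/(1-\nu^2+\nu^2w)$. Then $\Delta\le D<1$, so we can choose $\gamma$ with $\cos2\gamma=\Delta/D$. Since $\sin^22\gamma=\nu^2(1-w)+\nu^2w/D^2$, there is an angle $\zeta$ with

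$$\sin2\gamma\cos\zeta=\nu\cos\alpha,\qquad D\sin2\gamma\sin\zeta=\nu\sin\alpha .$$

Put $a_\pm=\sqrt{g(1\pm D)/2}$, and define vectors $\xi_{xz}$ by

$$\xi_{00}=a_+(\cos\gamma,\,-e^{i(\zeta-\alpha)}\sin\gamma),\qquad\xi_{10}=a_-(\cos\gamma,\,-e^{i(\zeta+\alpha)}\sin\gamma),$$

together with $\xi_{01}=J\xi_{10}$ and $\xi_{11}=J\xi_{00}$. The matrix $\sum_z\xi_{0z}\xi_{0z}^\dagger$ has diagonal entries $\frac g2(1\pm D\cos2\gamma)=\frac g2(1\pm\Delta)$. Its off-diagonal entry is $-\frac g2e^{i\alpha}\sin2\gamma\,(\cos\zeta-iD\sin\zeta)=-g\nu/2$. Hence $\sum_z|\xi_{xz}\rangle\langle\xi_{xz}|=\tau_x$ for both $x$. Moreover,

$$\langle\xi_{00}|\xi_{10}\rangle=\overline{\langle\xi_{01}|\xi_{11}\rangle}=\frac{a_+a_-}te^{i\alpha}\Big[(1-s\nu)\cos\alpha-i\frac\Delta D\sin\alpha\Big].$$

By (12), the sum $f_w=\sum_z|\langle\xi_{0z}|\xi_{1z}\rangle|$ is given by

$$f_w^2=(1-r^2)\left[\frac{1-w}{1-r^2s^2+\mu w}+\frac{r^2w}{r^2t+\mu w}\right],\tag{13}$$

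which agrees with the earlier definitions of $f_0$ and $f_1$.

Rephase the $\xi_{1z}$ so that both overlaps are nonnegative. Whenever $1-\eta+\eta f_w\ge s$, Eve can apply the isometry

$$|\psi_x\rangle\mapsto\Big(\sqrt\eta\sum_{z=0}^1|\xi_{xz}\rangle|z\rangle+\sqrt{1-\eta}\,|\varnothing\rangle|2\rangle\Big)|h_x\rangle,\qquad\langle h_0|h_1\rangle=\frac s{1-\eta+\eta f_w}.$$

She measures $z$ and forwards the first system, so Bob receives exactly $\rho_x$. For each $z$, the quantity $|\langle b_y|\xi_{xz}\rangle|^2$ is a function of $x$ times a function of $y$. The sifted strings of Alice and Bob are thus independent given Eve's record. As in Theorem 1(a), there is no key.

It remains to choose $w$. Using $1-r^2s^2+\mu=g^2/t$, we see that the derivative of (13) has the sign of

$$r^2t(1-r^2s^2+\mu w)-g(r^2t+\mu w)=(1-r)(1+rt)\,\mu\,(w_*-w).$$

If $w_*>1$, this gives $f_1>f_0$, and Eve takes $w=1$. If $w_*\le1$, she takes $w=w_*$. The denominators in (13) are then $(1+r)g/(1+rt)$ and $(1+r)r^2t/(1+rt)$, so

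$$f_{w_*}^2=(1-r)(1+rt)\Big[\frac{1-w_*}g+\frac{w_*}t\Big]=1-r^2t>s^2 ,$$

and the attack works for every $\eta$.

Finally, let $p=1/8$, so that $r=5/6$. Then $w_*>1$ means $t>6/25$, and $f_1\ge s$ is equivalent to

$$(1-t)\Big(25t+\frac{1-t}t\Big)\le\frac{275}{36}.$$

For $6/25<t\le3/10$, the left side is at most $(1-t)(25t+19/6)\le112/15$. For $t\ge3/10$, it is at most $(1-t)(25t+7/3)\le(82/3)^2/100$. Both bounds are below $7.5<275/36$, so the attack works for all $s$ and $\eta$. For larger $p$, Eve also replaces some photons by maximally mixed ones and records when she does so, which preserves the conditional independence. ∎

In the example with $s=1/\sqrt2$, this attack already succeeds at 11.4 km for $p=5\%$ and at 1.3 km for $p=10\%$. The two-point attack needs 12.6 km and 5.0 km. On a lossless channel, the tolerance of Bennett's receiver lies between 6.5% [6] and 12.5%, and we have not determined its exact value. We also stress that Theorem 1 determines where the key rate is positive, not how large it can be. The bound (9) is extremely small near the threshold.

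Theorem 1 also accounts for the observation in [2] that Bennett's original multi-photon scheme resists the two-point attack. In the single-photon scheme, loss gives both signals a common vacuum component, so $F\ge1-\eta$ and a long enough fiber is always insecure. Now idealize the bright pulse of the multi-photon scheme as a trusted phase reference. A purely lossy fiber then delivers two distinct pure coherent states. Taking $\mathcal H$ to be their span, we get $F=0$ from (1) and (2). The two-point attack therefore fails at every length, in agreement with Koashi's security proof for a scheme with a strong reference pulse [19].

---

[1] C. H. Bennett, Phys. Rev. Lett. **68**, 3121 (1992).

[2] L. Yang and L.-A. Wu, "Two-point attack on the two nonorthogonal state QKD protocol over a fiber-optic channel," arXiv preprint (October 2003).

[3] M. Dušek, M. Jahma, and N. Lütkenhaus, Phys. Rev. A **62**, 022306 (2000).

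[4] K. Tamaki and N. Lütkenhaus, Phys. Rev. A **69**, 032316 (2004).

[5] M. Curty and T. Moroder, "On single-photon quantum key distribution in the presence of loss," arXiv:quant-ph/0611151.

[6] R. Matsumoto, "Improved asymptotic key rate of the B92 protocol," arXiv:1301.5083.

[7] M. Curty, M. Lewenstein, and N. Lütkenhaus, Phys. Rev. Lett. **92**, 217903 (2004).

[8] A. Acín, Ll. Masanes, and N. Gisin, Phys. Rev. Lett. **91**, 167901 (2003).

[9] S. Sun, D. Bhatti, and D. Elkouss, "Existence of bound secrecy in quantum key distribution," arXiv:2611.37185.

[10] A. Mishra and A. Senthilkumar, "Exact limits of classical key distillation for Bell-diagonal states," arXiv:2612.06566.

[11] Z. Shi, X. Ling, Q. Gu, Z. Du, and X. Ma, "Tight error tolerance thresholds for quantum key distribution," arXiv:2612.15380.

[12] F. Kubo and T. Ando, Math. Ann. **246**, 205 (1980).

[13] K. Matsumoto, "Reverse test and quantum analogue of classical fidelity and generalized fidelity," arXiv:1006.0302; see also S. Cree and J. Sikora, arXiv:2006.06918.

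[14] R. Namiki, Phys. Rev. A **78**, 032333 (2008).

[15] R. Renner, *Security of Quantum Key Distribution*, Ph.D. thesis, ETH Zurich (2005), arXiv:quant-ph/0512258.

[16] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993).

[17] H.-K. Lo, X. Ma, and K. Chen, Phys. Rev. Lett. **94**, 230504 (2005).

[18] K. Tamaki, M. Koashi, and N. Imoto, Phys. Rev. A **67**, 032310 (2003).

[19] M. Koashi, Phys. Rev. Lett. **93**, 120501 (2004).
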